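\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\renewcommand{\qedsymbol}{q.e.d.}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\epsilon}
\def\om{\omega}
\def\Om{\Omega}
\def\De{\Delta}
\def\we{\wedge}
\def\pa{\partial}
\def\ti{\tilde}
\def\F{\mathcal{F}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\M{\mathbf{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Compactness in foliated Donaldson theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of S. Wang's convergence theorem for anti-self dual basic
connections on a taut Riemannian foliation of codimension 4. One clause of the
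original statement, that the bundle isomorphisms can be chosen basic, is false
in general. We prove everything else with no added hypothesis. We also prove
that clause whenever the foliation has a compact leaf or the limit has
non-abelian curvature.
\end{abstract}

\maketitle

\noindent{\em Keywords}: Riemannian foliation, basic connection, Uhlenbeck
compactness, compact leaf, basic gauge transformation.

\medskip
\noindent MSC (2020) - Primary: 57R57; Secondary: 53C07, 53C12

\section{Introduction}

Compactness has been a central problem of higher dimensional gauge theory since
the program of Donaldson and Thomas \cite{dt}. For instantons defined by a
closed form, Tian \cite{t} showed that energy concentrates along a rectifiable
cycle of codimension 4. In that generality both the cycle and the limiting
connection may be singular.

Wang \cite{w} studied foliated anti-self dual (FASD) basic connections on a
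compact manifold with a taut Riemannian foliation of codimension 4. His main
result \cite[Theorem 6.5]{w} asserts much better behavior. Along a subsequence,
energy concentrates on finitely many compact leaves with integer
multiplicities, and the loss of charge is the mass of this cycle. Away from
these leaves the connections converge, after {\em basic} bundle isomorphisms,
to an FASD connection that is smooth on the whole manifold. His argument
applies Uhlenbeck's theorems on a transversal and returns to the manifold
through the holonomy pseudogroup. We know of no other proof.

The word ``basic'' is a real difficulty. The gauge transformations obtained on
the transversal in \cite{w} are not shown to be holonomy equivariant, and they
cannot always be made so. Indeed Baraglia and Hekmati \cite{bh2} found flat
basic connections on a foliated torus with no convergent subsequence modulo
basic gauge transformations, and their example carries over to Wang's setting
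(Example \ref{ce}). The lattice hypothesis of Kordyukov, Lejmi and Weber
\cite{klw} excludes the same phenomenon in foliated Seiberg-Witten theory. So
the theorem cannot be proved exactly as stated. We prove the following.

\begin{itemize}
\item With smooth isomorphisms in place of basic ones, every assertion of the
theorem holds under its original hypotheses (Theorem \ref{conv}).
\item The theorem holds word for word if the foliation has a compact leaf, in
particular whenever bubbling occurs. It also holds word for word if the
curvature of the limit is non-abelian at some point (Theorem \ref{basic}).
\item In the remaining case basic isomorphisms need not exist, even for
positive charge (Example \ref{ce}).
\end{itemize}

The proof of Theorem \ref{conv} is the part that replaces the argument of
\cite{w}. We keep Wang's first step, an energy bound in each chart followed by
Uhlenbeck's theorems in dimension 4. After that we never check that anything
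is holonomy invariant. The local bubbling sets fit together because a weak
limit of currents is unique. The local limit connections fit together because
a parallel isomorphism extends across a submanifold of codimension 4. This
dispenses with the pseudogroup, invariant transverse measures, the structure
theory of foliation cycles, the criterion for a leaf to be closed, and the
equivariant form of the removable singularity theorem.

Theorem \ref{basic} supplies the step that is missing from \cite{w}. We
construct a basic gauge on one saturated open set and spread it by averaging
along geodesics. This needs no further elliptic theory and no structure theory
of Riemannian foliations.

\medskip
\noindent Table of contents

Section \ref{gen}: Generalities on basic connections.

Section \ref{cyc}: Compact leaves and convergence of FASD connections.

Section \ref{bas}: Convergence in a basic gauge.

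\section{Generalities on basic connections}\label{gen}

Let $M$ be a closed oriented manifold of dimension $p+4$, $p\geq0$, which we
may take to be connected. Let $\F$ be a taut, transversely oriented Riemannian
foliation of codimension 4 on $M$. An {\em isomorphism} is a smooth isomorphism
of $SU(2)$-bundles. For sections and connections, {\em convergent} and
{\em $C^\infty$-bounded} refer to all derivatives on compact subsets.

\subsection{FASD connections and their charge}

Fix a bundle-like metric and identify $Q=TM/T\F$ with $T\F^\perp$. Let $\nu$
be the transverse volume form. Let $\chi$ be the leafwise volume form extended
by zero on $Q$, so that $\nu\we\chi$ is the volume form of $M$. A {\em chart}
is a projection $\pi:U=P\times Y\to Y$, where $P$ and $Y$ are balls and the
fibers $P_y$ are plaques. We give $Y$ the metric that makes $\pi$ a Riemannian
submersion. A section of $Q$ along a path in a leaf is {\em Bott parallel} if
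its projection in each chart is locally constant.

A {\em foliated} $SU(2)$-bundle $E$ is one with a flat $SU(2)$-connection along
the leaves. Sections of associated bundles are {\em basic} if they are parallel
along the leaves. A connection $A$ is {\em basic} if it extends the leafwise
connection and $\iota_XF_A=0$ for all $X\in T\F$. Thus, as noted in \cite{bh2},
any connection with $\iota_XF_A=0$ for all such $X$ is basic for the foliated
structure that it defines.

Over a chart $E$ has a basic trivialization, in which the basic connections
are the pull-backs $A=\pi^*B$. One calls $A$ {\em FASD} if every such $B$ is
anti-self dual (ASD). Then $\Tr F_A^2=|F_A|^2\nu$, with the norm
$|b|^2=-\Tr b^2$ on $\mathfrak{su}(2)$.

A {\em foliation cycle} is a closed $p$-current that is continuous in the $C^0$
norm and annihilates the forms vanishing on the leaves. Integration over a
compact leaf $L$ is a rectifiable foliation cycle $[L]$ of mass $\vol(L)$. For
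basic $A$ the form $\Tr F_A^2$ is closed and is a multiple of $\nu$, so
$$c(A):\ \om\longmapsto\frac1{8\pi^2}\int_M\Tr F_A^2\we\om$$
is a foliation cycle too.

As in \cite{w}, we choose the metric so that the leaves are minimal. By
Rummler's formula \cite{ru}, this means that $d\chi$ vanishes whenever $p$ of
its arguments lie in $T\F$. The condition involves only $\chi$, so it does not
restrict the metric on $Q$. It gives $\int_Md\tau\we\chi=0$ for every basic
3-form $\tau$. The transgression form of two basic connections is basic. Hence
the {\em charge}
$$\ti k(E)=c(A)(\chi)$$
is independent of $A$, and every FASD connection on $E$ has energy
$\int_M|F_A|^2=8\pi^2\ti k(E)$.

\subsection{Isomorphisms and parallel transport}

\begin{lem}\label{iso}
{\em 1)} Let $g_\al$ be a family of isomorphisms between two fixed bundles. If
the connections $A_\al$ and $g_\al(A_\al)$ are $C^\infty$-bounded, so are the
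$g_\al$.

{\em 2)} Let $A,A'$ be connections on bundles over $U$, and let $S\subset U$ be
a closed submanifold of codimension 4. An isomorphism $g$ over $U\setminus S$
with $g(A)=A'$ extends smoothly over $U$.
\end{lem}

\begin{proof}
In local trivializations $g$ takes values in $SU(2)$, and $g(A)=A'$ reads
\begin{equation}\label{dg}
dg=gA-A'g.
\end{equation}
Repeated differentiation gives 1). In 2), $dg$ is bounded near each point of
$S$, and paths can be perturbed to miss $S$. So $g$ has a locally Lipschitz
extension, which is smooth by (\ref{dg}) and induction.
\end{proof}

Given a connection on a vector bundle $V$ and $v\in Q_x$, let
$\Pi_v:V_{\exp v}\to V_x$ be parallel transport back along the geodesic. We use
Reinhart's theorem \cite{r}: a geodesic that is tangent to $Q$ at one point
stays tangent to $Q$, and projects to a geodesic in every chart.

\begin{lem}\label{tra}
Let the connection on $V$ be basic, and let $v(t)$ be Bott parallel along a
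path $x(t)$ in a leaf. Then $\exp v(t)$ is a path in a leaf, and $\Pi_{v(t)}$
takes parallel sections along it to parallel sections along $x(t)$.
\end{lem}

\begin{proof}
Put $\sigma(t,s)=\exp(sv(t))$, and cover the geodesic $\sigma(t_0,\cdot)$ by a
finite chain of charts. For $t$ near $t_0$, the projection of
$\sigma(t,\cdot)$ in the first chart is a geodesic with initial data
independent of $t$. So it is independent of $t$, and the same follows in each
successive chart. Thus $\pa_t\sigma\in T\F$. The curvature therefore pulls back
to zero under $\sigma$, and transport in $t$ commutes with transport in $s$.
\end{proof}

Let $S$ be a finite union of compact leaves, $\Om=M\setminus S$, and
$r=\mathrm{dist}(\cdot,S)$. By Lemma \ref{tra}, $\exp$ identifies a thin tube
around $S$ with a disc bundle in $Q|_S$, foliated by Bott parallel transport.
In particular $r$ is basic on the tube.

For $SU(2)$-bundles $E,\ti E$, let $V(E,\ti E)\subset\mathrm{Hom}(E,\ti E)$
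consist of the real multiples of fiber isomorphisms. Since $\R\cdot SU(2)$ is
the algebra of quaternions, this is a real {\em vector} bundle of rank 4. We
norm it so that its unit vectors are the isomorphisms. Isomorphisms can thus be
averaged and then normalized, wherever the average is non-zero. The next lemma
disposes of zeros near $S$.

\begin{lem}\label{nor}
Let $A_\be$ and $\ti A$ be basic connections on $E$ and $\ti E$. Suppose that
for each compact $C\subset\Om$ there are sections $w_\be$ of $V(E,\ti E)$ over
$\Om$, without zeros on $C$ for large $\be$, such that
$(w_\be/|w_\be|)(A_\be)\to\ti A$ on $C$. Then for large $\be$ there are
isomorphisms $\rho_\be$ over $\Om$ with $\rho_\be(A_\be)\to\ti A$ on $\Om$.
They are basic if all the $w_\be$ are.
\end{lem}

\begin{proof}
If $S$ is empty, take $C=M$. Otherwise take $C=\{r\geq1/m\}$ with $m$ large.
Let $\zeta:\R\to[0,1]$ be smooth, equal to 1 on $(-\infty,1]$ and to 0 on
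$[2,\infty)$. Then $v=m^{-1}\zeta(mr)\,\mathrm{grad}\,r$ is a Bott parallel
section of $Q|_\Om$, and $\exp v$ maps $\Om$ into $C$. Using the connection
induced by $A_\be$ and $\ti A$, set
$$\rho_{\be,m}(x)=\Pi_{v(x)}\Big(\frac{w_\be}{|w_\be|}\big(\exp v(x)\big)\Big).$$
This isomorphism equals $w_\be/|w_\be|$ on $\{r\geq2/m\}$. By Lemma \ref{tra}
it is basic if $w_\be$ is. Take $\rho_\be=\rho_{\be,m(\be)}$ with
$m(\be)\to\infty$ slowly enough.
\end{proof}

\subsection{The input from dimension four}

We quote the same two theorems of Uhlenbeck as \cite{w}, in the form of
\cite[Proposition 4.4.9 and Theorem 4.4.12]{dk}. They concern ASD
$SU(2)$-connections over an oriented Riemannian 4-manifold $Y$, which need not
be compact.

\begin{enumerate}
\item[(U1)] There is $\ep_0>0$ with the following property. If every point has
a geodesic ball about it on which $B_\al$ has energy at most $\ep_0$ for all
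large $\al$, then a subsequence of $B_\al$ converges on $Y$ after gauge
transformations.
\item[(U2)] An ASD connection of finite energy over a punctured ball in $Y$ is
isomorphic to the restriction of a smooth ASD connection over the ball.
\end{enumerate}

We recall how they are combined in \cite[Section 4.4]{dk}.

\begin{lem}\label{four}
Let $B_\al$ be ASD connections of bounded energy over $Y$. There are a
subsequence, a finite set $W$, an ASD connection $\ti B$ on a bundle over $Y$,
and isomorphisms $v_\be$ over $Y\setminus W$ with $v_\be(B_\be)\to\ti B$.
Moreover there are positive integers $n_y$ such that, against compactly
supported functions,
$$\Tr F_{B_\be}^2\longrightarrow\Tr F_{\ti B}^2+8\pi^2\sum_{y\in W}n_y\de_y.$$
\end{lem}

\begin{proof}
A subsequence of the positive measures $\Tr F_{B_\al}^2$ converges to a finite
measure. Let $W$ be the set of its atoms of mass at least $\ep_0$. Apply (U1)
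on $Y\setminus W$ and then (U2). The mass at $y\in W$ is the limit of
$\int_Z\Tr F_{B_\be}^2-\int_Z\Tr F_{\ti B}^2$ for a small ball $Z$ about $y$.
Modulo $8\pi^2\Z$, this is the difference of the Chern-Simons invariants of
$v_\be(B_\be)$ and $\ti B$ on $\pa Z$, which tends to zero.
\end{proof}

\section{Compact leaves and convergence of FASD connections}\label{cyc}

The following is \cite[Theorem 6.5]{w}, except that the isomorphisms in 1) are
not claimed to be basic.

\begin{thm}\label{conv}
Let $A_\al$ be a sequence of FASD basic connections on a foliated
$SU(2)$-bundle $E\to M$. There are a subsequence $A_\be$, a rectifiable
foliation cycle $T$ with support $S$, and an FASD basic connection $\ti A$ on a
foliated $SU(2)$-bundle $\ti E\to M$, with these properties.

{\em 1)} $u_\be(A_\be)\to\ti A$ on $M\setminus S$, for some isomorphisms
$u_\be:E|_{M\setminus S}\to\ti E|_{M\setminus S}$.

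{\em 2)} The foliation cycles $c(A_\be)$ converge weakly to $c(\ti A)+T$.

{\em 3)} $\ti k(E)=\ti k(\ti E)+\M(T)$, where $\M$ denotes mass.

{\em 4)} $T=\sum_j\theta_j[L_j]$ for finitely many compact leaves $L_j$ and
positive integers $\theta_j$. Its mass is $\sum_j\theta_j\vol(L_j)$, which
involves only the leafwise metric.
\end{thm}

\begin{proof}
Cover $M$ by finitely many charts $\pi_i:U_i\to Y_i$, each relatively compact
in a larger chart. All their plaques then have volume at least some $c_0>0$.
Write $A_\al=\pi_i^*B_{\al,i}$ on $U_i$. By Fubini's theorem, $B_{\al,i}$ has
energy at most $8\pi^2\ti k(E)/c_0$. Apply Lemma \ref{four} on each $Y_i$ and
pull back. We obtain finite sets $W_i\subset Y_i$, FASD connections $\ti A_i$
on bundles $\ti E_i\to U_i$, and isomorphisms $v_{\be,i}$ with
$v_{\be,i}(A_\be)\to\ti A_i$ off $\pi_i^{-1}(W_i)$.

\smallskip
{\em The cycle.} Integrating test forms along the plaques gives
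\begin{equation}\label{loc}
c(A_\be)\longrightarrow c(\ti A_i)+\sum_{y\in W_i}n_y[P_y]\qquad\mbox{on }U_i.
\end{equation}
The left side does not depend on $i$. So the right sides agree on overlaps, and
so do their singular parts $\sum n_y[P_y]$. These define a current $T$ on $M$.
Its support $S$ meets each $U_i$ in finitely many plaques, so it is a compact
$p$-dimensional submanifold tangent to $\F$. The finitely many components of
$S$ are therefore compact leaves. The multiplicity is a locally constant
positive integer. This proves 4), and shows that $T$ is a rectifiable foliation
cycle.

\smallskip
{\em The bundle.} On $(U_i\cap U_j)\setminus S$, the isomorphism
$g_{\be,ij}=v_{\be,i}v_{\be,j}^{-1}$ carries $v_{\be,j}(A_\be)$ to
$v_{\be,i}(A_\be)$. By part 1) of Lemma \ref{iso} and the Arzel\`a-Ascoli
theorem, a subsequence converges to a cocycle $g_{ij}$ with
$g_{ij}(\ti A_j)=\ti A_i$. By part 2) of that lemma, the cocycle extends across
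$S$. It glues the $(\ti E_i,\ti A_i)$ into a bundle with connection
$(\ti E,\ti A)$ over $M$. Locally $\ti A$ is the pull-back of an ASD
connection. Hence it defines a foliated structure on $\ti E$ for which it is
basic and FASD. Now (\ref{loc}) gives 2), and evaluating 2) on $\chi$ gives 3).

\smallskip
{\em The isomorphisms.} Regard the $v_{\be,i}$ as local sections of
$V(E,\ti E)$. By the construction of $\ti E$, we now have
$v_{\be,i}v_{\be,j}^{-1}\to1$. Take a partition of unity $\lambda_i$
subordinate to the $U_i$, and put $w_\be=\sum_i\lambda_iv_{\be,i}$. Then
$w_\be v_{\be,j}^{-1}\to1$ on $U_j\setminus S$ for each $j$, so Lemma \ref{nor}
gives 1).
\end{proof}

We deduce compactness of the ideal moduli space (compare
\cite[Theorem 6.7]{w}), for the usual Uhlenbeck notion of convergence. An
{\em ideal instanton of charge $k$} is a triple $(E,A,T)$, where $A$ is an FASD
basic connection on $E$, $T$ is a finite sum of compact leaves, and
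$\ti k(E)+\M(T)=k$.

\begin{cor}
Every sequence $(E_\al,A_\al,T_\al)$ of ideal instantons of charge $k$ has a
subsequence converging to an ideal instanton $(\ti E,\ti A,T)$ of charge $k$.
That is, $c(A_\be)+T_\be\to c(\ti A)+T$, and $A_\be\to\ti A$ off the support of
$T$ after smooth isomorphisms.
\end{cor}

\begin{proof}
Both $\ti k(E_\al)$ and $\M(T_\al)$ lie in $[0,k]$. The proof of 1), 2) and 4)
above needs only a bound on the charge, so it allows the bundle to vary. On
$U_i$, the current $T_\al$ is a sum of at most $k/c_0$ plaques, so a
subsequence converges there to such a sum. As above, these limits form a finite
sum of compact leaves. Add it to the bubbling cycle of the $A_\be$, and
evaluate on $\chi$ to find the charge.
\end{proof}

\begin{ex}\label{ce}
The isomorphisms in Theorem \ref{conv} cannot always be basic. Put
$I=\mathrm{diag}(i,-i)$. Suppose that all leaves are dense, that $\om\neq0$ is
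a closed basic 1-form, and that $\eta$ is a real 1-form with $d\eta$ basic and
transversely ASD. The connections
$$A_\al=d+(\eta+\al\om)I,\qquad\al=0,1,2,\dots,$$
on $E=M\times\C^2$ agree along the leaves and have curvature $d\eta\,I$. So
they are FASD and basic for one foliated structure. No leaf is compact, so 4)
forces $S=\emptyset$.

Suppose a subsequence converged after basic isomorphisms $\rho_\be$, and fix an
index $\be_0$. Then $g_\be(A_\be)$ would converge for the basic automorphisms
$g_\be=\rho_{\be_0}^{-1}\rho_\be$ of $E$. A basic section of $\mathrm{End}\,E$
is determined by its value at one point, so such sections form a finite
dimensional space. Hence the $g_\be$, and with them the $g_\be(A_0)$, are
$C^\infty$-bounded. But $|g_\be(A_\be)-g_\be(A_0)|=\be|\om I|$ is unbounded, a
contradiction.

For a first instance, take the flat torus $\R^5/\Z^5$ with the flow of a
constant unit vector $X$ whose components are rationally independent. Let
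$\om\neq0$ be constant with $\om(X)=0$, and let $\eta=0$. The leaves are
geodesics, so the foliation is taut. This is the example of Baraglia and
Hekmati \cite{bh2}, moved to codimension 4 and to $SU(2)$.

For positive charge, pull this foliation back to the principal $T^{10}$-bundle
over the torus with connection forms $\eta_{ij}$, where
$d\eta_{ij}=dx_i\we dx_j$ for $i<j$. The leaves remain dense, and the metric
$\sum dx_i^2+\sum\eta_{ij}^2$ is bundle-like. Here
$\chi=\pm X^\flat\we\bigwedge\eta_{ij}$. Each term of $d\chi$ lacks one
$\eta_{ij}$, so the leaves are minimal by Rummler's formula. Any non-zero
constant, basic, transversely ASD form on the torus pulls back to $d\eta$ for a
linear combination $\eta$ of the $\eta_{ij}$.
\end{ex}

\section{Convergence in a basic gauge}\label{bas}

Keep the data of Theorem \ref{conv}, and write $\Om=M\setminus S$ and
$V=V(E,\ti E)$. We first show that it is enough to approximate $u_\be$ by basic
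sections on some open set.

\begin{pro}\label{spr}
Suppose there are basic sections $s_\be$ of $V$ over $\Om$ with
$s_\be u_\be^{-1}\to\varphi\cdot1$, where the function $\varphi\geq0$ is not
identically zero. Then for large $\be$ there are basic isomorphisms $\rho_\be$
over $\Om$ with $\rho_\be(A_\be)\to\ti A$.
\end{pro}

\begin{proof}
Choose a smooth basic function $\de$ on $\Om$ with $0<\de<r$. A function of $r$
that is constant outside a thin tube around $S$ will do; if $S$ is empty, take
$\de=1$. Using the connection induced by $A_\be$ and $\ti A$, define an
operator on smooth sections of $V|_\Om$ by
$$(J_\be s)(x)=\int_{v\in Q_x,\ |v|\leq\de(x)}\Pi_v\,s(\exp v)\,dv.$$
Let $J$ be the same operator on functions. Bott parallel transport is
isometric, so by Lemma \ref{tra} these operators preserve basic sections.

Identify $V$ with $V(\ti E,\ti E)$ by $s\mapsto su_\be^{-1}$. The connections
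on $V$ then converge to the one induced by $\ti A$, for which $1$ is parallel.
Parallel transport depends continuously on the connection in the $C^\infty$
topology. Hence for each $N$,
\begin{equation}\label{JN}
(J_\be^Ns_\be)\,u_\be^{-1}\longrightarrow(J^N\varphi)\cdot1\qquad\mbox{on }\Om.
\end{equation}

The function $\varphi=\lim|s_\be|$ is basic. So the open sets
$\{J^N\varphi>0\}$ are unions of leaves, and they increase with $N$. Let $O$ be
their union, and let $x\in\Om$ lie in its closure. The leaves through the disc
$\exp\{v\in Q_x:|v|<\de(x)\}$ cover a neighborhood of $x$. So the disc meets
$O$, and hence $x\in O$. Since $\Om$ is connected, $O=\Om$. On any given
compact subset of $\Om$, some $J^N\varphi$ is therefore positive. By
(\ref{JN}), Lemma \ref{nor} applies with $w_\be=J_\be^Ns_\be$.
\end{proof}

Near a compact leaf we will obtain $s_\be$ by averaging $u_\be$ over a compact
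group. The next estimate controls that average even when the leaf carries a
bubble. Its proof uses the transgression behind Bott's residue formula
\cite{b}.

\begin{lem}\label{mom}
Let $\De\subset\R^4$ be an open ball about $0$, and $Z\subset\De$ a smaller
closed one. Let $b\in\mathfrak{su}(2)$, and regard $\xi\in\mathfrak{so}(4)$ as
a linear vector field. Let $d+B_\be$ be $SU(2)$-connections over $\De$ with
curvatures $F_\be$, satisfying $\mathcal L_\xi B_\be=[b,B_\be]$. Suppose that
the numbers $\int_Z\Tr F_\be^2$ are bounded, and that $|F_\be|$ is uniformly
bounded on each compact subset of $\De\setminus0$. Then
$\mu_\be=B_\be(\xi)+b$ is uniformly bounded on each such subset.
\end{lem}

\begin{proof}
We drop the index $\be$; all bounds are independent of it. Cartan's formula
$\mathcal L_\xi B=\iota_\xi F+d_B(B(\xi))$ gives
\begin{equation}\label{dmu}
d_B\mu=-\iota_\xi F.
\end{equation}
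So $|\mu|$ has bounded oscillation on each closed shell about $0$, and it is
enough to bound $m=\min_{\pa Z}|\mu|$. If $\xi$ vanishes at a point of $\pa Z$,
then $\mu=b$ there and we are done.

Otherwise $\xi$ is invertible. Put $\tau=\xi^\flat/|\xi|^2$ on $\De\setminus0$,
using the Euclidean metric. This form is invariant under dilations and
satisfies $\tau(\xi)=1$ and $\iota_\xi d\tau=0$. In suitable polar coordinates
on $\R^2\times\R^2$ we have $\xi^\flat=a_1r_1^2d\phi_1+a_2r_2^2d\phi_2$ with
$a_1a_2\neq0$. Thus $\xi^\flat\we d\xi^\flat$ is $2a_1a_2$ times the
contraction of the volume form with the position vector. It follows that
$\tau\we d\tau$ has no zeros on any sphere about $0$. Its integral $c\neq0$
over such a sphere is independent of the radius.

Let $f=\Tr\mu^2$ and $\eta=\Tr(\mu F)$. From (\ref{dmu}) and the Bianchi
identity, $df=-2\iota_\xi\eta$ and $2d\eta=-\iota_\xi\Tr F^2$. Consequently
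$$\iota_\xi\,d(2\tau\we\eta-f\,\tau\we d\tau)
=2\,d\tau\we\iota_\xi\eta-2\,d\eta+df\we d\tau=\iota_\xi\Tr F^2.$$
Contraction with $\xi$ is injective on 4-forms over $\De\setminus0$, so
$\Tr F^2=d(2\tau\we\eta-f\,\tau\we d\tau)$. Apply Stokes' theorem to $Z$ with a
small ball about $0$ removed. Shrinking that ball, with $\be$ fixed, gives
$$\int_Z\Tr F^2=\int_{\pa Z}\big(|\mu|^2\,\tau\we d\tau
+2\tau\we\Tr(\mu F)\big)-c\,|b|^2.$$
On $\pa Z$ we have $m\leq|\mu|\leq m+\mathrm{const}$. Hence
$|c|\,m^2\leq\mathrm{const}\cdot(1+m)$, and $m$ is bounded.
\end{proof}

\begin{thm}\label{basic}
In Theorem \ref{conv}, the isomorphisms in {\em 1)} can be chosen basic under
either of the following conditions:

{\em a)} $\F$ has a compact leaf, as it does whenever $T\neq0$;

{\em b)} at some point of $M$, the values of the 2-form $F_{\ti A}$ do not all
commute.
\end{thm}

\begin{proof}
In each case we construct the sections $s_\be$ of Proposition \ref{spr}.

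\smallskip
{\em Case} a). Let $L$ be a compact leaf, with universal cover $\hat L$ and
deck group $\Gamma$. Take a thin tube around $L$ that meets $S$ at most in $L$.
By Lemma \ref{tra} it has the form $(\hat L\times\De)/\Gamma$, where
$\De\subset\R^4$ is a ball and the leaves are the images of the sets
$\hat L\times\{y\}$. By the same lemma, radial transport with one fixed basic
connection identifies $E$ over the tube, as a foliated bundle, with the
pull-back of the flat bundle $E|_L$. The same holds for $\ti E$. So both
bundles become trivial foliated bundles over $\hat L\times\De$, and $\Gamma$
acts on $\De$ and on the two fibers through a homomorphism
$$\Gamma\longrightarrow SO(4)\times SU(2)\times SU(2)$$
that is independent of $\be$. The closure $K$ of its image is a compact Lie
group.

For $k=(h,a,\ti a)\in K$ and $w:\De\setminus0\to\R\cdot SU(2)$, put
$$(k^*w)(y)=\ti a^{-1}w(hy)\,a.$$
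The $\Gamma$-invariant maps $w$ are the basic sections of $V$ over the tube
minus $L$. Likewise $A_\be$ lifts to the pull-back of a connection $d+B_\be$ on
$\De$. It satisfies $h^*B_\be=aB_\be a^{-1}$ for elements of $\Gamma$, and
hence for all $k\in K$. Lemma \ref{mom} therefore applies to every
$(\xi,b,\ti b)$ in the Lie algebra of $K$. Its curvature bound comes from 1).
Its integral bound comes from Fubini's theorem on the product of $Z$ with a
small disc in $\hat L$.

Lift $u_\be$ to a map $u_\be(\ell,y)$ from $\hat L\times(\De\setminus0)$ to
$SU(2)$. Fix $\ell_0\in\hat L$, and put $w_\be(y)=u_\be(\ell_0,y)$. By 1), the
connections $B_\be'=w_\be(B_\be)$ converge on $\De\setminus0$. Also
\begin{equation}\label{leaf}
u_\be(\ell,y)\,w_\be(y)^{-1}\longrightarrow1
\qquad\mbox{on }\hat L\times(\De\setminus0).
\end{equation}
Indeed the left side is the parallel transport of $u_\be(A_\be)$ from $\ell_0$
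to $\ell$ in $\hat L\times\{y\}$, and the right side is that of $\ti A$. We
claim that
\begin{equation}\label{all}
g_{\be,k}:=(k^*w_\be)\,w_\be^{-1}\longrightarrow1
\quad\mbox{pointwise on }\De\setminus0,\mbox{ for every }k\in K.
\end{equation}
If $k$ is the image of $\ga\in\Gamma$, then
$(k^*w_\be)(y)=u_\be(\ga^{-1}\ell_0,y)$, and the claim follows from
(\ref{leaf}). Such $k$ are dense, so it remains to prove equicontinuity in $k$.
By (\ref{dg}), the derivative of $k\mapsto k^*w_\be$ along the right invariant
vector field $(\xi,b,\ti b)$ is
$$k^*\big(dw_\be(\xi)+w_\be b-\ti b\,w_\be\big)
=k^*\big(w_\be\mu_\be-B'_\be(\xi)\,w_\be-\ti b\,w_\be\big).$$
By Lemma \ref{mom}, this is bounded on each sphere about $0$, uniformly in
$\be$ and $k$. This proves (\ref{all}).

Now $g_{\be,k}$ carries $B'_\be$ to $\ti a^{-1}(h^*B'_\be)\ti a$. By Lemma
\ref{iso}, the $g_{\be,k}$ are $C^\infty$-bounded on $\De\setminus0$, uniformly
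in $\be$ and $k$. Let $dk$ be the normalized Haar measure. Then
$\int_Kg_{\be,k}\,dk$ tends to $1$ pointwise by (\ref{all}), and hence in
$C^\infty$ by these bounds. Choose a smooth radial function $\varphi\geq0$, not
identically zero, with compact support in $\De\setminus0$, and set
$$s_\be=\varphi\int_Kk^*w_\be\,dk.$$
This map is $K$-invariant, so after extension by zero it is a basic section of
$V$ over $\Om$. We have shown that $s_\be w_\be^{-1}\to\varphi\cdot1$. With
(\ref{leaf}) this gives $s_\be u_\be^{-1}\to\varphi\cdot1$.

\smallskip
{\em Case} b). By a) we may assume $\Om=M$. Let
$f=\sum_{i,j}|[F_{\ti A}(e_i),F_{\ti A}(e_j)]|^2$, where $e_i$ is any
orthonormal basis of $\we^2Q$. This is a smooth basic function, and we can
choose $\ep$ with $0<2\ep<\max f$. Consider the basic quadratic forms
$$q_\be(w)=|F_{\ti A}\,w-w\,F_{A_\be}|^2$$
on $V$. Under the isometry $w\mapsto z=wu_\be^{-1}$, they converge to
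$q(z)=|[F_{\ti A},z]|^2$ on $V(\ti E,\ti E)$. A quaternion that commutes with
two non-commuting quaternions is real. So the kernel of $q$ is $\R\cdot1$ on
the compact set $\{f\geq\ep\}$.

For large $\be$, the least eigenvalue of $q_\be$ is therefore simple on that
set. Let $\sigma_\be$ be its unit eigenvector with
$\langle\sigma_\be,u_\be\rangle>0$. Simple eigenvectors depend smoothly on the
form, so $\sigma_\be$ is smooth and $\sigma_\be u_\be^{-1}\to1$ on $\{f>\ep\}$.
The eigenline is parallel along the leaves because $q_\be$ is, so its unit
section $\sigma_\be$ is basic. Take $s_\be=\varphi\,\sigma_\be$, where
$\varphi\geq0$ is a smooth function of $f$ that is positive exactly where
$f>2\ep$.
\end{proof}

\begin{rem}
1) Theorems \ref{conv} and \ref{basic} give \cite[Theorem 6.5]{w} exactly as
stated, unless $\F$ has no compact leaf and the curvature of $\ti A$ is abelian
at every point. In that case there is no bubbling, and the subsequence
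converges on all of $M$ after smooth isomorphisms. Both instances of Example
\ref{ce} are of this kind.

2) Correcting an almost equivariant map by averaging is a classical device; see
for example Grove and Karcher \cite{gk}. For the Reeb flow of a $K$-contact
5-manifold, Baraglia and Hekmati \cite{bh1} already pass from leafwise
transport to its compact closure. The additional point in case a) is that the
energy bound makes $u_\be$ almost equivariant for the whole of $K$, and not
only for each element of $\Gamma$ separately.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bh1} D. Baraglia and P. Hekmati, {\em Moduli spaces of contact
instantons}, Adv. Math. 294 (2016), 562--595; arXiv:1401.5140.

\bibitem{bh2} D. Baraglia and P. Hekmati, {\em A foliated Hitchin-Kobayashi
correspondence}, Adv. Math. 408 (2022); arXiv:1802.09699.

\bibitem{b} R. Bott, {\em Vector fields and characteristic numbers}, Michigan
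Math. J. 14 (1967), 231--244.

\bibitem{dk} S.K. Donaldson and P.B. Kronheimer, {\em The Geometry of
Four-Manifolds}, Oxford University Press, 1990.

\bibitem{dt} S.K. Donaldson and R.P. Thomas, {\em Gauge theory in higher
dimensions}, in: The Geometric Universe, Oxford University Press, 1998, 31--47.

\bibitem{gk} K. Grove and H. Karcher, {\em How to conjugate $C^1$-close group
actions}, Math. Z. 132 (1973), 11--20.

\bibitem{klw} Y. Kordyukov, M. Lejmi and P. Weber, {\em Seiberg-Witten
invariants on manifolds with Riemannian foliations of codimension 4}, J. Geom.
Phys. 107 (2016), 114--135; arXiv:1506.08088.

\bibitem{r} B.L. Reinhart, {\em Foliated manifolds with bundle-like metrics},
Ann. of Math. 69 (1959), 119--132.

\bibitem{ru} H. Rummler, {\em Quelques notions simples en g\'eom\'etrie
riemannienne et leurs applications aux feuilletages compacts}, Comment. Math.
Helv. 54 (1979), 224--239.

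\bibitem{t} G. Tian, {\em Gauge theory and calibrated geometry, I}, Ann. of
Math. 151 (2000), 193--268.

\bibitem{w} S. Wang, {\em A higher dimensional foliated Donaldson theory, I},
arXiv:1212.6774. Our numbering and comments refer to the arXiv text.

\end{thebibliography}

\end{document}
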